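# A short proof of the Belov–Kulikov theorem on Gabor frames with one-sided windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belov and Kulikov determined the frame set of every stably decreasing window supported on a half-line. We give a short, self-contained proof of their theorem that uses only Parseval's identity and the triangle inequality. The key step is a one-step recursion for the diameter of a set of weighted sums. The proof also gives explicit frame bounds with optimal constants, and it applies without change to irregular translations.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $\alpha,\beta>0$, the Gabor system $\mathcal G(g;\alpha,\beta)$ consists of the functions
$$g_{\lambda,m}(x)=e^{2\pi i\beta mx}g(x-\lambda),\qquad \lambda\in\Lambda=\alpha\mathbb Z,\quad m\in\mathbb Z .$$
It is a *frame* with bounds $A,B>0$ if
$$A\|f\|^2\le E(f):=\sum_{\lambda\in\Lambda}\sum_{m\in\mathbb Z}|\langle f,g_{\lambda,m}\rangle|^2\le B\|f\|^2\qquad\text{for all } f\in L^2(\mathbb R).$$

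Let $g:\mathbb R\to[0,\infty)$ vanish on $(-\infty,0)$. It is *stably decreasing* if for every $t>0$ there is $q(t)\in(0,1)$ such that
$$g(x+t)\le q(t)\,g(x)\qquad\text{for all }x\ge0 .$$
Such a function is non-increasing on $[0,\infty)$ and decays exponentially. We write $g(\alpha-)$ for its left limit at $\alpha$.

**Theorem.** *Let $g$ be stably decreasing. Then $\mathcal G(g;\alpha,\beta)$ is a frame if and only if*
$$\alpha\beta\le1\qquad\text{and}\qquad g(\alpha-)>0 .$$
*In that case, with $q=q(1/\beta)$, it has the frame bounds*
$$A=\frac{(1-q)^2\,g(\alpha-)^2}{\beta},\qquad B=\Big\lceil\frac1{\alpha\beta}\Big\rceil\frac{g(0)^2}{\beta(1-q)^2}. \tag{1}$$

The characterization is the main theorem of Belov and Kulikov [1, Theorem 1.1], with its three cases merged. To see this, let $x_0=\sup\{x\ge 0:g(x)>0\}$. By monotonicity, the condition $g(\alpha-)>0$

1. always holds if $x_0=\infty$;
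2. means $\alpha\le x_0$ if $x_0<\infty$ and $g(x_0-)>0$;
3. means $\alpha<x_0$ if $x_0<\infty$ and $g(x_0-)=0$.

### Previous work

Janssen settled the one-sided exponential [7]. He also treated integrable, strictly decreasing one-sided windows when $1/(\alpha\beta)$ is an integer [8]. Belov, Kulikov and Lyubarskii settled positive combinations of one-sided exponentials, working on the Fourier side [2]. Frame bounds for a single exponential appear in [3, 7]. The recent theorem on continuous totally positive windows [6] does not cover the present windows, which jump at the origin.

The only proof of the full characterization that we know of is the one in [1]. It has five steps.

- (a) The Ron–Shen criterion [9] reduces the problem to a family of bi-infinite matrices.
- (b) Rows are deleted to make these matrices triangular.
- (c) Multiplication by $I-qS$, where $S$ is the shift, makes them diagonally dominant by rows.
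- (d) Row dominance alone does not give a lower bound on $\ell^2$. A separate theorem [1, Theorem 2.2] supplies one from exponential off-diagonal decay. Its proof selects a set of peak indices, shows that they carry a fixed share of the norm, and tunes two auxiliary parameters.
- (e) The necessity of $\alpha\beta\le1$ is quoted from the density theorem.

### What is new

The proof below replaces steps (b), (c) and (d) by a single lemma, proved in a few lines from the triangle inequality. Step (a) becomes one application of Parseval's identity. The same lemma also replaces step (e), so no theorem of Gabor analysis or matrix theory is quoted.

The argument yields the bounds (1), which are not in [1] and whose constants are optimal. It also yields the semi-irregular theorem [1, Theorem 1.3], which is proved there by means of an additional Ron–Shen type criterion.

The periodization in §3.1 is standard [5, 9]. The lemma is a variable-coefficient relative of the Eneström–Kakeya theorem. It can be read as a bound for inverses of triangular matrices with monotone entries, a subject studied in [4]. Tracking a diameter is a familiar device from the classical convergence proofs for Markov chains. Our contribution is the recursion (3) below and the proof of the Theorem built on it.

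## 2. The lemma

Fix $h>0$ and $0<q<1$. Let $f:\mathbb R\to\mathbb C$ be measurable, with $f(x)=0$ for all sufficiently large positive $x$. Define
$$V(x)=\big\{f(x)+s_1f(x+h)+s_1s_2f(x+2h)+\cdots\ :\ s_1,s_2,\ldots\in[0,q]\big\},$$
$$\rho(x)=\inf_{z\in V(x)}|z| .$$
For each $x$ these sums are finite, and $V(x)$ is a bounded set containing $f(x)$. In particular $\rho\le|f|$. The function $\rho$ is measurable, since the infimum may be taken over finitely supported rational sequences $(s_j)$.

At a given point, the weights $s_j$ may cancel $f(x)$ completely. The lemma limits how much cancellation is possible overall.

**Lemma.** *For every $x\in\mathbb R$ we have $|f(x)|\le\sum_{k\ge0}q^k\rho(x+kh)$. Consequently,*
$$(1-q)\|f\|\le\|\rho\|, \tag{2}$$
*where the $L^2$ norms are allowed to be infinite.*

*Proof.* Let $d(x)$ be the diameter of $V(x)\cup\{0\}$. Factoring out $s_1$, we can write any two points of $V(x)$ as $f(x)+sz$ and $f(x)+s'z'$, with $z,z'\in V(x+h)$ and $0\le s'\le s\le q$. Their distance is
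$$|sz-s'z'|\le(s-s')|z|+s'|z-z'|\le q\,d(x+h).$$
Adjoining $0$ to $V(x)$ increases its diameter by at most $\operatorname{dist}(0,V(x))=\rho(x)$. Hence
$$d(x)\le\rho(x)+q\,d(x+h). \tag{3}$$
Now $|f(x)|\le d(x)$, and $d(x+kh)=0$ for large $k$. So iterating (3) gives the pointwise bound. The triangle inequality in $L^2$ then gives (2). ∎

## 3. Proof of the Theorem

Put $h=1/\beta$ and $q=q(h)$, and let $f$ be as in §2.

### 3.1. Sufficiency and the frame bounds

For $\lambda\in\Lambda$ and $x\in I_\lambda:=[\lambda,\lambda+h)$, consider the finite sum
$$F_\lambda(x)=\sum_{k\ge0}g(x-\lambda+kh)\,f(x+kh).$$
Each coefficient is the preceding one times a number in $[0,q]$. Thus $F_\lambda(x)$ is $g(x-\lambda)$ times a point of $V(x)$, and so
$$g(x-\lambda)\,\rho(x)\le|F_\lambda(x)|\le g(x-\lambda)\,M(x),\qquad M(x):=\sum_{k\ge0}q^k|f(x+kh)|. \tag{4}$$

Suppose now that $f\in L^2$. Cutting $[\lambda,\infty)$ into intervals of length $h$ gives
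$$\langle f,g_{\lambda,m}\rangle=\int_{I_\lambda}F_\lambda(x)\,e^{-2\pi imx/h}\,dx .$$
By Parseval's identity,
$$E(f)=h\sum_{\lambda\in\Lambda}\int_{I_\lambda}|F_\lambda(x)|^2\,dx. \tag{5}$$
Put
$$w(x)=\sum_{\lambda\in\Lambda:\ x\in I_\lambda}g(x-\lambda)^2 .$$
By (4) and (5), $h\int w\rho^2\le E(f)\le h\int wM^2$. We have $\|\rho\|\ge(1-q)\|f\|$ by the Lemma, and $\|M\|\le\|f\|/(1-q)$ by the triangle inequality. Therefore
$$h(1-q)^2\,(\inf w)\,\|f\|^2\le E(f)\le\frac{h\,\sup w}{(1-q)^2}\,\|f\|^2. \tag{6}$$

Each $x$ lies in at most $\lceil h/\alpha\rceil$ of the intervals $I_\lambda$, so $w\le\lceil h/\alpha\rceil\, g(0)^2$. Each $x$ also satisfies $0\le x-\lambda<\alpha$ for some $\lambda\in\Lambda$. If $\alpha\le h$, then $x\in I_\lambda$ for this $\lambda$, so $w\ge g(\alpha-)^2$.

Thus, when $\alpha\beta\le 1$ and $g(\alpha-)>0$, the frame inequalities hold with the bounds (1) on a dense subspace of $L^2$. The upper inequality extends to all of $L^2$ by Fatou's lemma. The lower one then extends by continuity.

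### 3.2. Necessity of $g(\alpha-)>0$

If $g(\alpha-)=0$, then $g$ vanishes outside $[0,\alpha)$. Take $f=\mathbf 1_{[\alpha-\varepsilon,\alpha)}$ with $0<\varepsilon<\min(\alpha,h)$. Only $\lambda=0$ contributes to $E(f)$, and Parseval's identity gives
$$E(f)=h\int_{\alpha-\varepsilon}^{\alpha}g(x)^2\,dx\le h\,g(\alpha-\varepsilon)^2\,\|f\|^2 .$$
Letting $\varepsilon\to0$ rules out a positive lower frame bound.

### 3.3. Necessity of $\alpha\beta\le1$

One could quote the density theorem here, as in [1], but the Lemma gives a direct proof.

Let $\alpha>h$. By §3.2 we may assume that $g>0$ on $[0,h)$. The intervals $I_\lambda$ are disjoint from each other and from $J=[h,\alpha)$. Set $f=\mathbf 1_J$ outside $I_0\cup I_{-\alpha}\cup I_{-2\alpha}\cup\cdots$. On $I_0,I_{-\alpha},I_{-2\alpha},\dots$, in this order, define
$$f(x)=-\frac1{g(x-\lambda)}\sum_{k\ge1}g(x-\lambda+kh)\,f(x+kh),\qquad x\in I_\lambda .$$
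This uses only values of $f$ to the right of $I_\lambda$, which are already defined.

By construction $F_\lambda=0$ for $\lambda\le0$. The same holds for $\lambda>0$, because $f$ vanishes on $[\alpha,\infty)$. By (4), $\rho=0$ on every $I_\lambda$, and elsewhere $\rho\le|f|=\mathbf 1_J$. So $f\in L^2$ by (2), and then $E(f)=0$ by (5). Since $f=1$ on $J$, the system is not even complete. ∎

## 4. Two by-products

### Irregular translations

The derivation of (6) did not use the lattice structure of $\Lambda$. We therefore recover [1, Theorem 1.3], now with explicit bounds.

**Corollary.** *Let $g$ be stably decreasing, $\alpha\beta\le1$ and $g(\alpha-)>0$. Let $\Lambda=\{\lambda_n\}_{n\in\mathbb Z}$ satisfy $0<\lambda_{n+1}-\lambda_n\le\alpha$ and $\lambda_{n+r}-\lambda_n\ge1$ for all $n$ and some fixed $r\in\mathbb N$. Then $\{g_{\lambda,m}\}_{\lambda\in\Lambda,\,m\in\mathbb Z}$ is a frame. With $q=q(1/\beta)$, it has the bounds*
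$$\frac{(1-q)^2g(\alpha-)^2}{\beta}\qquad\text{and}\qquad\frac{r\lceil1/\beta\rceil\,g(0)^2}{\beta(1-q)^2}.$$

*Proof.* Every $x$ lies in some $[\lambda_n,\lambda_{n+1})$, so $w\ge g(\alpha-)^2$. A half-open interval of length $1$ contains at most $r$ points of $\Lambda$, so $w\le r\lceil h\rceil g(0)^2$. Apply (6) and extend by density as before. ∎

### Optimality of the constants

For every $q\in(0,1)$, each bound in (1) is the optimal frame bound for some stably decreasing window. Take $\alpha=\beta=1$. Both windows below are stably decreasing with $q(t)=q^t$.

For the lower bound, let $g(x)=q^x\mathbf 1_{[0,2)}(x)$, so that $F_n(x)=q^{x-n}\big(f(x)+qf(x+1)\big)$. For $f=\sum_{k=1}^N(-1)^k\mathbf 1_{[k-\varepsilon,k)}$, formula (5) gives
$$\lim_{\varepsilon\to0}\frac{E(f)}{\|f\|^2}=q^2\,\frac{(N-1)(1-q)^2+1+q^2}{N}.$$
As $N\to\infty$, this tends to $q^2(1-q)^2=A$.

For the upper bound, let $g(x)=q^x\mathbf 1_{[0,\infty)}(x)$. For $f=\sum_{k=1}^N\mathbf 1_{[k,k+\varepsilon)}$, formula (5) gives
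$$\liminf_{\varepsilon\to0}\frac{E(f)}{\|f\|^2}\ge\frac1N\sum_{j=1}^N\Big(\frac{1-q^j}{1-q}\Big)^2 .$$
As $N\to\infty$, the right side tends to $(1-q)^{-2}=B$.
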